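\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
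\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Generalized Jouanolou duality via truncations]{Generalized Jouanolou duality via truncations, and applications to symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jouanolou duality, weakly Gorenstein rings, canonical module, symmetric algebra, Rees algebra.}
\subjclass[2020]{13D45, 13D07, 13H10, 13A30.}

\begin{abstract}
We give a short proof of the generalized Jouanolou duality of Cid-Ruiz, Polini, and Ulrich. The duality is obtained as a direct limit of change of rings isomorphisms, and the perfection hypothesis turns out to be unnecessary. We also simplify the main application of the theorem, by deriving the dualities for symmetric algebras from one short exact sequence.
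\end{abstract}

\maketitle

\section{Introduction}

\noindent
1.1. \textbf{Generalized Jouanolou duality.}
\smallskip

Jouanolou duality describes the local cohomology of a graded complete intersection by linear algebra over its coefficient ring (\cite{Jo1,Jo2}). It is a basic tool for computing resultants and equations of Rees algebras (see, e.g., \cite{KPU1}). Cid-Ruiz, Polini, and Ulrich \cite{CPU} extended it to a much larger class of algebras.

Let $T$ be a Gorenstein local ring, $B=T[x_1,\ldots,x_d]$ a positively graded polynomial ring, $\mm=(x_1,\ldots,x_d)$, and $S$ a graded Cohen-Macaulay quotient of $B$ of codimension $c$. Suppose that a homogeneous element $y$ generates the canonical module $\omega_S$ at the minimal primes of $S$, and also at the primes of height at most $i+1$ that contain $\mm S$. In the language of \cite{CPU}, the ring $S$ is then \emph{$(i+1)$-weakly Gorenstein} with respect to $\mm S$. The main theorem of that paper, \cite[Theorem 2.8]{CPU}, gives a graded $S$-isomorphism
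$$
\HH^i_\mm(S)\;\cong\;{}^*\!\Ext_T^{i+c-d}(S,T)(\deg y),
$$
provided that $S$ is perfect over $B$. We prove this isomorphism without the perfection hypothesis (see Theorem \ref{thm_main}).

The substance of the theorem is the corresponding statement for $\HH^i_\mm(\omega_S)$. Two proofs of it appear in \cite{CPU}. Both dualize a finite free resolution of $S$ and use the description of $\HH^d_\mm(B)$ as a graded dual of $B$. They then compare the dual resolution with the \v{C}ech complex, either by balancing Tor or by a spectral sequence. We need none of these steps. The truncations $S/S_{>k}$ that occur in the definition of local cohomology are finite over $T$, so it makes no difference whether one dualizes them over $S$ or over $T$. Hence
$$
\HH^i_\mm(\omega_S)
=\varinjlim_k\Ext^i_S(S/S_{>k},\omega_S)
\cong\varinjlim_k\Ext^{i+c-d}_T(S_0\oplus\cdots\oplus S_k,T)
={}^*\!\Ext^{i+c-d}_T(S,T).
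$$

The middle isomorphism is classical. It is an elementary instance of duality for finite maps (cf.\ \cite[Chapter III]{Ha}), and we prove it in a few lines from the characteristic sequence of an endomorphism. Our contribution is the observation that it suffices. To pass from $\omega_S$ to $S$ we use the same depth count as \cite[Lemma 2.6]{CPU}, which we include. For bigraded algebras over a field, the statement about $\omega_S$ is closely related to the dualities of Herzog and Rahimi \cite{HeRa} and of Chardin, Cutkosky, Herzog, and Srinivasan \cite{CCHS}. Another relative form of local duality is due to Smith \cite{Sm}.

\medskip
\noindent
1.2. \textbf{Applications to symmetric algebras.}
\smallskip

The principal application in \cite{CPU} concerns $S=\Sym(I)$, where $I$ is an ideal of height $g\ge2$ in a Gorenstein ring $R$ and satisfies the conditions $F_0$ and $\mathrm{SD}_1$. There, $\omega_S$ is computed by splicing a double complex onto the approximation complex and analyzing the last matrix of the result. We replace this computation by a bound on projective dimension, which allows us to read off the first $g-1$ components of $\omega_S$ on the complement of $V(I)$. The outcome is an exact sequence
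$$
0\rightarrow S(1-g)\rightarrow\omega_S\rightarrow Q\rightarrow0,
\qquad\text{where } Q\cong R^{g-2}\text{ as an $R$-module}
$$
(see Theorem \ref{thm_can}). In particular, we recover \cite[Theorem 4.6]{CPU}. The use of Koszul cycles to locate the generators of $\omega_S$ goes back to Herzog, Simis, and Vasconcelos \cite{HSV2}, and is also the first step in \cite{CPU}. Canonical modules of the same shape occur for Rees algebras in \cite{HSV3}.

When $R$ is a polynomial ring, this sequence gives both dualities of \cite[Theorem 5.3]{CPU} at once, with no appeal to Herzog-Rahimi duality. We thus obtain five of the six parts of that theorem as stated (see Theorem \ref{thm_sym}). The remaining part, a bound on generator degrees, is false as stated (see Example \ref{ex}), and we prove a corrected bound. None of the dualities depends on it.

\medskip
\noindent
\textbf{Outline.}
Section \ref{sec_dual} contains the complete proof of generalized Jouanolou duality. Section \ref{sec_can} describes the canonical module of a symmetric algebra. The two are combined in Section \ref{sec_blowup}.

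\section{Jouanolou duality via truncations}\label{sec_dual}

This section is devoted to the main theorem. We fix the following data.

\begin{setup}\label{setup_dual}
Let $T$ be a Gorenstein local ring, and let $B=T[x_1,\ldots,x_d]$, where the variables have positive degrees with sum $b$. Put $\mm=(x_1,\ldots,x_d)$. Let $S\neq0$ be a graded Cohen-Macaulay quotient of $B$, and set
$$
c=\dim B-\dim S,\qquad \omega_B=B(-b),\qquad \omega_S=\Ext^c_B(S,\omega_B).
$$
We write ${}^*\!\Ext^j_T(S,T)$ for the graded $S$-module $\bigoplus_k\Ext^j_T(S_k,T)$, whose $k$-th summand has degree $-k$.
\end{setup}

Perfect quotients of $B$ are Cohen-Macaulay, so this setup includes that of \cite[Theorem 2.8]{CPU}. We use the standard facts that $\Ext_B^j(S,\omega_B)=0$ for $j\ne c$ and that $\omega_S$ is a faithful maximal Cohen-Macaulay $S$-module (see \cite[\S3.3, \S3.6]{BH}).

We begin with a classical lemma that removes one variable.

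\begin{lemma}\label{lem_var}
Let $A$ be a graded Noetherian ring and $x$ a variable of degree $e$. Let $M$ be a graded $A[x]$-module that is finite over $A$. For every $j\in\ZZ$ there is a graded isomorphism, natural in $M$,
$$
\Ext^{j+1}_{A[x]}\big(M,A[x](-e)\big)\;\cong\;\Ext^j_A(M,A).
$$
\end{lemma}

\begin{proof}
For any graded $A[x]$-module $N$, put $N[x]=A[x]\otimes_AN$ and $\theta=x\otimes1-1\otimes x$. The characteristic sequence
\begin{equation}\label{eq_char}
0\rightarrow N[x](-e)\xrightarrow{\;\theta\;}N[x]\rightarrow N\rightarrow0
\end{equation}
is exact, since $\theta$ preserves leading coefficients and has cokernel $A[x]\otimes_{A[x]}N$. Take $N=M$ and dualize into $A[x](-e)$. Writing $E^j=\Ext^j_A(M,A)$, we obtain by flat base change the exact sequence
$$
E^j[x](-e)\xrightarrow{\;\theta\;}E^j[x]\rightarrow\Ext^{j+1}_{A[x]}\big(M,A[x](-e)\big)\rightarrow E^{j+1}[x](-e)\xrightarrow{\;\theta\;}E^{j+1}[x].
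$$
By \eqref{eq_char} again, the last map is injective and the first has cokernel $E^j$.
\end{proof}

\begin{proposition}\label{prop_omega}
Assume Setup \ref{setup_dual}. For every $j\in\ZZ$ there is an isomorphism of graded $S$-modules
$$
\HH^j_\mm(\omega_S)\;\cong\;{}^*\!\Ext_T^{j+c-d}(S,T).
$$
\end{proposition}

\begin{proof}
For graded $S$-modules $M$ that are finite over $T$, we have natural graded isomorphisms
\begin{equation}\label{eq_finite}
\Ext^j_S(M,\omega_S)\;\cong\;\Ext^{j+c}_B(M,\omega_B)\;\cong\;\Ext^{j+c-d}_T(M,T).
\end{equation}
The first is the usual change of rings. Indeed, if $J^\bullet$ is a graded injective resolution of $\omega_B$, then $\Hom_B(S,J^\bullet)$ is a complex of graded injective $S$-modules whose only cohomology is $\omega_S$ in position $c$, and $\Hom_S(M,\Hom_B(S,J^\bullet))=\Hom_B(M,J^\bullet)$. The second is Lemma \ref{lem_var} applied $d$ times. Being natural in $M$, it commutes with multiplication by each variable, so it is $S$-linear.

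Now take $M=S/S_{>k}$ in \eqref{eq_finite} and pass to the direct limit over $k$. The ideals $S_{>k}$ are cofinal with the powers of $\mm S$, so the limit on the left is $\HH^j_\mm(\omega_S)$. As a $T$-module, $S/S_{>k}$ is the direct summand $S_0\oplus\cdots\oplus S_k$ of $S$, so the limit on the right is ${}^*\!\Ext_T^{j+c-d}(S,T)$.
\end{proof}

We recall the weakly Gorenstein condition in its local form (see \cite[Definition 2.4, Remark 2.5]{CPU}).

\begin{definition}
The ring $S$ is \emph{$i$-weakly Gorenstein} with respect to a homogeneous ideal $\aaa$ if some homogeneous $y\in\omega_S$ generates $(\omega_S)_\pp$ for all minimal primes $\pp$ and for all primes $\pp\supset\aaa$ with $\HT\pp\le i$. Such a $y$ is called a \emph{weak generator}.
\end{definition}

\begin{theorem}[Generalized Jouanolou duality]\label{thm_main}
Assume Setup \ref{setup_dual}, and let $S$ be $(i+1)$-weakly Gorenstein with respect to $\mm S$, with weak generator $y$. For every $j\le i$ there is an isomorphism of graded $S$-modules
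$$
\HH^j_\mm(S)\;\cong\;{}^*\!\Ext_T^{j+c-d}(S,T)(\deg y).
$$
\end{theorem}

\begin{proof}
At each associated prime of $S$ the element $y$ generates a faithful module, so $Sy\cong S(-\deg y)$. Put $C=\omega_S/Sy$. A prime $\pp\supset\mm S$ with $C_\pp\ne0$ has height at least $i+2$. Since $Sy$ and $\omega_S$ are maximal Cohen-Macaulay, the depth lemma gives $\depth C_\pp\ge i+1$. Therefore $\grade(\mm,C)\ge i+1$, that is, $\HH^j_\mm(C)=0$ for $j\le i$. In this range we obtain $\HH^j_\mm(S)(-\deg y)\cong\HH^j_\mm(\omega_S)$, and Proposition \ref{prop_omega} applies.
\end{proof}

\begin{remark}\label{rem_bigraded}
Suppose instead that $T$ is a positively graded Gorenstein ring with $T_0$ local and $\omega_T=T(a)$, and that $S$ is bigraded. All the maps above are then bihomogeneous, and $\omega_B=B(-b,a)$. Thus Proposition \ref{prop_omega} and Theorem \ref{thm_main} hold with an additional twist by $(0,a)$ on the right, and with $\deg y$ read as a bidegree. This gives \cite[Theorems 2.21 and 2.22]{CPU}.
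\end{remark}

\section{Canonical modules of symmetric algebras}\label{sec_can}

Our aim in this section is the exact sequence announced in the Introduction. The hypotheses are those of \cite[Theorem 4.6]{CPU}, except that the residue field may be finite.

\begin{setup}\label{setup_sym}
Let $(R,\mm)$ be a Gorenstein local ring of dimension $d$, and $I$ a proper ideal of height $g\ge2$ with minimal generators $f_1,\ldots,f_n$. Write $K_\bullet$ for their Koszul complex, with cycles $Z_i$ and homology $H_i$. We assume the two conditions
\begin{align*}
(F_0)\quad&\mu(I_\pp)\le\HT\pp+1\ \text{ for every prime }\pp,\\
(\mathrm{SD}_1)\quad&\depth H_i\ge\min\{d-g,\;d-n+i+1\}\ \text{ for every }i.
\end{align*}
We view $S=\Sym(I)$ as a quotient of the standard graded ring $B=R[y_1,\ldots,y_n]$, and put $\nn=(y_1,\ldots,y_n)$.
\end{setup}

As in \cite{CPU}, we start from a theorem of Herzog, Simis, and Vasconcelos \cite[Theorems 5.4 and 10.1]{HSV1}. Under these hypotheses $S$ is Cohen-Macaulay, and it is resolved by the approximation complex
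$$
0\rightarrow\cZ_{n-1}\rightarrow\cdots\rightarrow\cZ_1\rightarrow\cZ_0,\qquad\cZ_i=Z_i\otimes_RB(-i).
$$
The Huneke-Rossi formula $\dim S=\max_\pp\{\dim R/\pp+\mu(I_\pp)\}$ of \cite{HR} gives $\dim S=d+1$. Hence $\Ext_B^j(S,B(-n))$ equals $\omega_S$ for $j=n-1$ and vanishes otherwise. Moreover, $\nn S$ contains a nonzerodivisor, because $\dim S/\nn S=d$.

We need two standard estimates for the Koszul cycles.

\begin{lemma}\label{lem_cycles}
Assume Setup \ref{setup_sym}.
\begin{enumerate}[\rm(i)]
\item If $0\le i\le n-g$, then $\Ext^j_R(Z_i,R)=0$ for $j\ge n-1-i$.
\item If $n-g<i\le n-1$, then $\pd_RZ_i\le n-1-i$. Furthermore, $Z_{n-1}\cong R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start from $Z_0=R$ and apply the depth lemma to the exact sequences
$$
0\rightarrow Z_{i+1}\rightarrow K_{i+1}\rightarrow Z_i\rightarrow H_i\rightarrow0
$$
for $i<n-g$, where $\depth H_i\ge d-n+i+1$. This gives $\depth Z_i\ge d-n+i+2$ for $i\le n-g$. As $R$ is Gorenstein, $\Ext^j_R(Z_i,R)=0$ for $j>d-\depth Z_i$.

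(ii) Koszul homology vanishes above degree $n-g$, so $0\rightarrow K_n\rightarrow\cdots\rightarrow K_{i+1}$ resolves $Z_i$.
\end{proof}

\begin{theorem}\label{thm_can}
Assume Setup \ref{setup_sym}, and write $\omega=\omega_S$.
\begin{enumerate}[\rm(i)]
\item The module $\omega$ is generated by its components $\omega_1,\ldots,\omega_{g-1}$. Each of these is $R$-free on one element $w_k$, and these elements can be chosen so that $y_rw_k=f_rw_{k+1}$ for all $r$ and $1\le k\le g-2$.
\item The element $w=w_{g-1}$ gives an exact sequence of graded $S$-modules
$$
0\rightarrow S(1-g)\xrightarrow{\;w\;}\omega\rightarrow Q\rightarrow0,
$$
where $Q$ is $R$-free of rank $g-2$ and is annihilated by $\nn^{g-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Break the approximation complex into exact sequences
$$
0\rightarrow N_{i+1}\rightarrow\cZ_i\rightarrow N_i\rightarrow0\qquad(0\le i\le n-1),
$$
with $N_0=S$ and $N_n=0$. Put $E^j(-)=\Ext^j_B(-,B(-n))$, and note that
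\begin{equation}\label{eq_EZ}
E^j(\cZ_i)=\Ext^j_R(Z_i,R)\otimes_RB(i-n)\quad\text{is generated in degree }n-i.
\end{equation}

We first locate the generators of $\omega$. By Lemma \ref{lem_cycles}, $E^j(\cZ_i)=0$ for $i+j\ge n$. Descending induction on $i$ gives $E^j(N_i)=0$ in the same range. Therefore the sequences
$$
E^{n-2-i}(N_{i+1})\rightarrow E^{n-1-i}(N_i)\rightarrow E^{n-1-i}(\cZ_i)\rightarrow0
$$
are exact. Their last term vanishes for $i\le n-g$, by Lemma \ref{lem_cycles}(i). Now \eqref{eq_EZ} shows that $\omega=E^{n-1}(N_0)$ is generated in degrees $1,\ldots,g-1$.

Next we fix $1\le k\le g-1$ and bound the projective dimension of $\omega_k$. For $i<n-k$ the modules \eqref{eq_EZ} vanish in degree $k$. So the connecting maps give
$$
E^j(N_{n-k})_k\;\cong\;E^{j+n-k}(S)_k\;=\;
\begin{cases}\omega_k&\text{if }j=k-1,\\0&\text{otherwise.}\end{cases}
$$
By Lemma \ref{lem_cycles}(ii) and descending induction, $N_{n-k}$ has a graded free $B$-resolution of length at most $k-1$. Dualize it into $B(-n)$ and take the component of degree $k$. The result is a free $R$-resolution of $\omega_k$, whence $\pd_R\omega_k\le k-1\le g-2$. For $k=1$ we have $N_{n-1}\cong B(1-n)$, and so $\omega_1\cong R$.

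The Auslander-Buchsbaum formula now gives $\depth\,(\omega_k)_\pp\ge2$ for all $\pp\supset I$. With $U=\operatorname{Spec}(R)\setminus V(I)$, it follows that
\begin{equation}\label{eq_U}
\omega_k=\Gamma(U,\widetilde{\omega_k})\qquad\text{for }1\le k\le g-1.
\end{equation}
Over $U$ the ideal $I$ is the unit ideal, so $S$ becomes the polynomial ring $\mathcal{O}_U[t]$, with $y_r=f_rt$. For $\pp\in U$, the ring $S_\pp$ is obtained from $B_\pp$ by killing $n-1$ variables after a linear change of coordinates. Hence $\omega_\pp\cong R_\pp[t](-1)$. Thus multiplication by $t$ is an isomorphism $\widetilde{\omega_k}|_U\rightarrow\widetilde{\omega_{k+1}}|_U$ for every $k\ge1$. Choose a basis $w_1$ of $\omega_1$. By \eqref{eq_U}, the section $w_k=t^{k-1}w_1$ is a basis of $\omega_k$ for $k\le g-1$. This proves (i).

By (i) we have $Sw=\omega_{\ge g-1}$, so $Q=\omega/Sw$ has the stated properties. If $sw=0$, then $s\,\nn^{g-2}$ annihilates the faithful module $\omega$. Since $\nn S$ contains a nonzerodivisor, $s=0$. This proves (ii).
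\end{proof}

\begin{corollary}[{\cite[Theorem 4.6]{CPU}}]
Assume Setup \ref{setup_sym}. Then $S$ is $d$-weakly Gorenstein with respect to $\mm S$, with weak generator $w$ of degree $g-1$. If $R/\mm$ is infinite, the generators of $I$ can be chosen so that $y_1$ is a nonzerodivisor on $S$. In that case
$$
\omega_S\;\cong\;(f_1,y_1)^{g-2}S(-1),\qquad w\mapsto y_1^{g-2}.
$$
\end{corollary}

\begin{proof}
The support of $Q$ lies in $V(\nn S)$. This set contains no minimal prime of $S$, and it meets $V(\mm S)$ only in the homogeneous maximal ideal, which has height $d+1$. This gives the first assertion. The choice of $y_1$ is made by prime avoidance. Multiplication by $y_1^{g-2}$ is then injective on $\omega_S$, and it sends $w_k$ to $f_1^{g-1-k}y_1^{k-1}w$. Its image is therefore $(f_1,y_1)^{g-2}Sw$.
\end{proof}

\section{Dualities for blowup algebras}\label{sec_blowup}

We now combine the two previous sections, in the setting of \cite[Theorem 5.3]{CPU}.

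\begin{setup}\label{setup_rees}
Let $R=\kk[x_1,\ldots,x_d]$ and $T=\kk[y_1,\ldots,y_n]$ be standard graded polynomial rings over a field, with $n=d+1$ and with irrelevant ideals $\mm$ and $\nn$. In $B=R\otimes_\kk T$, the $x_r$ have bidegree $(1,0)$ and the $y_r$ have bidegree $(0,1)$. Let $I\subset R$ be an ideal of height $g\ge2$ whose minimal generators $f_1,\ldots,f_n$ are forms of degree $D$. We assume $\mathrm{SD}_1$ and the condition $G_d$, which says that $\mu(I_\pp)\le\HT\pp$ for all primes $\pp\supset I$ of height less than $d$.

Let $\AAA$ be the $R$-torsion of $S=\Sym(I)$, so that $S/\AAA$ is the Rees algebra of $I$. Put
$$
\delta=(g-1)D-d\qquad\text{and}\qquad\beta=d-g+2.
$$
Let $e$ be the least degree of forms $a_1,\ldots,a_n$, not all zero, with $\sum a_rf_r=0$. Thus $1\le e\le D$. From now on, a single subscript on $B$, $S$, or $\AAA$ refers to the $\mathbf{x}$-degree.
\end{setup}

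The condition $F_0$ follows from $G_d$ and $n=d+1$. Acyclicity and Cohen-Macaulayness of graded objects can be tested after localizing at $\mm$, so the proof of Theorem \ref{thm_can} applies unchanged. To find the bidegrees, give the basis of each $K_i$ degree zero. The approximation complex is then bihomogeneous, with $\cZ_{n-1}\cong B(-D,1-n)$. Since $\omega_B=B(-d,-n)$, the element $w_1$ has bidegree $(d-D,1)$. The relations $y_rw_k=f_rw_{k+1}$ show that $w_k$ has bidegree $(d-kD,k)$. We obtain a bigraded exact sequence
\begin{equation}\label{eq_seq}
0\rightarrow S(\delta,1-g)\rightarrow\omega_S\rightarrow Q\rightarrow0,
\qquad\text{with $Q$ free over $R$ and }\nn^{g-2}Q=0.
\end{equation}

The parts of the next theorem are numbered as in \cite[Theorem 5.3]{CPU}. Only (iv) differs.

\begin{theorem}\label{thm_sym}
Assume Setup \ref{setup_rees}.
\begin{enumerate}[\rm(i)]
\item $\AAA=\HH^0_\mm(S)$.
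\item $\HH^i_\mm(S)\cong{}^*\!\Ext^i_T(S,T)(-\delta,-\beta)$ as bigraded $B$-modules, for $0\le i\le d-1$.
\item $\AAA_i=0$ unless $0\le i\le\delta$, and $\AAA_\delta\cong T(-\beta)$. Moreover, $\AAA_{\ge i}=0:_S\mm^{\delta+1-i}$ for $0\le i\le\delta$.
\item The ideal $\AAA$ is generated in $\mathbf{x}$-degrees at most $\delta-e+1$.
\item For $0\le i\le\delta$, multiplication in $S$ induces the isomorphism $\AAA_i\cong\Hom_T(S_{\delta-i},\AAA_\delta)$ given by {\rm(ii)}.
\item $\HH^i_\nn(S)\cong{}^*\!\Ext^{i-1}_R(S,R)(-(g-1)D,\,g-1)$ as bigraded $B$-modules, for $2\le i\le d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $P$ be an associated prime of $S$, and let $\pp=P\cap R$, a homogeneous prime. The fiber of $S$ over $\pp$ is a polynomial ring in $\mu(I_\pp)$ variables, so
$$
d+1=\dim S/P\le\dim R/\pp+\mu(I_\pp).
$$
Thus $\mu(I_\pp)>\HT\pp$, and $G_d$ forces $\pp=0$ or $\pp=\mm$. Every associated prime of the $R$-torsion of $S$ therefore contains $\mm$.

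(ii), (vi) The ring $S$ has codimension $d$ in $B$. Apply Proposition \ref{prop_omega} and Remark \ref{rem_bigraded}, first over $T$ and then over $R$, to get
$$
\HH^i_\mm(\omega_S)\cong{}^*\!\Ext^i_T(S,T)(0,-n)
\qquad\text{and}\qquad
\HH^i_\nn(\omega_S)\cong{}^*\!\Ext^{i-1}_R(S,R)(-d,0).
$$
In \eqref{eq_seq} we have $\HH^j_\mm(Q)=0$ for $j<d$ and $\HH^j_\nn(Q)=0$ for $j>0$. In the stated ranges, the left-hand sides are therefore $\HH^i_\mm(S)(\delta,1-g)$ and $\HH^i_\nn(S)(\delta,1-g)$.

(iii), (v) By (i) and (ii) we may identify $\AAA_i$ with $\Hom_T(S_{\delta-i},T)(-\beta)$, where $S$ acts by $(su)(s')=u(ss')$. As $\AAA\subset S$ and $S_0=T$, the first two claims of (iii) follow. The multiplication $\AAA_i\times S_{\delta-i}\rightarrow\AAA_\delta$ becomes evaluation, which proves (v). Finally, a nonzero $u\in\Hom_T(S_j,T)$ is annihilated by $\mm^l$ exactly when it vanishes on $\mm^lS=S_{\ge l}$, that is, when $j<l$. Since $0:_S\mm^l\subset\AAA$, this gives the rest of (iii).

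(iv) Let $\delta-e+1<i\le\delta$ and put $j=\delta-i$. Then $j+1<e$, so $S_j=B_j$ and $S_{j+1}=B_{j+1}$. Multiplication by $x_1$ is thus a split injection $S_j\rightarrow S_{j+1}$ of $T$-modules. Its dual is surjective, which says that $\AAA_i=x_1\AAA_{i-1}$.
\end{proof}

In \cite[Theorem 5.3(iv)]{CPU} the bound $\delta-D+1=(g-2)D-d+1$ is asserted whenever $g\ge3$ and $I$ satisfies $\mathrm{SD}_2$, that is, $\depth H_i\ge\min\{d-g,\,d-n+i+2\}$ for all $i$. This agrees with our bound when $e=D$. It can fail when $e<D$.

\begin{example}\label{ex}
Let $d=3$, and let
$$
I=(x_2x_3,\;x_1x_3,\;x_1x_2,\;x_1^2+x_2^2+x_3^2)
$$
be the ideal of the classical parametrization of Steiner's Roman surface. It is $\mm$-primary, so $G_3$ and $\mathrm{SD}_2$ hold. Here $g=3$, $D=2$, $e=1$, $\delta=1$, and $\beta=2$, and hence $\delta-D+1=0$.

The ten products $f_rf_s$ are linearly independent. Indeed, the monomials $x_2^3x_3$, $x_1^3x_3$, $x_1^3x_2$, $x_1^4$ occur only in $f_1f_4$, $f_2f_4$, $f_3f_4$, $f_4^2$, respectively, and the other six products are distinct monomials. So $\AAA$ vanishes in bidegree $(0,j)$ for $j\le2$. On the other hand, $\AAA$ is nonzero in bidegree $(1,2)$ by Theorem \ref{thm_sym}(iii). Thus $\AAA$ has a minimal generator of $\mathbf{x}$-degree $1$, and the bound of Theorem \ref{thm_sym}(iv) is attained.

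The argument in \cite{CPU} applies \cite[Theorem 4.3]{KPU2}, which here would require $\depth Z_1\ge3$. In this example $\depth Z_1=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CCHS} M. Chardin, S. D. Cutkosky, J. Herzog, and H. Srinivasan, \emph{Duality and tameness}, Michigan Math. J. \textbf{57} (2008); arXiv:0704.0102.

\bibitem{CPU} Y. Cid-Ruiz, C. Polini, and B. Ulrich, \emph{Generalized Jouanolou duality, weakly Gorenstein rings, and applications to blowup algebras}, arXiv:2205.03837.

\bibitem{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol. 20, Springer, 1966.

\bibitem{HeRa} J. Herzog and A. Rahimi, \emph{Local duality for bigraded modules}, Illinois J. Math. \textbf{51} (2007); arXiv:math/0604587.

\bibitem{HSV1} J. Herzog, A. Simis, and W. V. Vasconcelos, \emph{Koszul homology and blowing-up rings}, Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math., vol. 84, Dekker, 1983, pp. 79--169.

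\bibitem{HSV2} J. Herzog, A. Simis, and W. V. Vasconcelos, \emph{On the arithmetic and homology of algebras of linear type}, Trans. Amer. Math. Soc. \textbf{283} (1984), 661--683.

\bibitem{HSV3} J. Herzog, A. Simis, and W. V. Vasconcelos, \emph{On the canonical module of the Rees algebra and the associated graded ring of an ideal}, J. Algebra \textbf{105} (1987), 285--302.

\bibitem{HR} C. Huneke and M. E. Rossi, \emph{The dimension and components of symmetric algebras}, J. Algebra \textbf{98} (1986), 200--210.

\bibitem{Jo1} J.-P. Jouanolou, \emph{Formes d'inertie et r\'esultant: un formulaire}, Adv. Math. \textbf{126} (1997), 119--250.

\bibitem{Jo2} J.-P. Jouanolou, \emph{An explicit duality for quasi-homogeneous ideals}, J. Symbolic Comput. \textbf{44} (2009), 864--871.

\bibitem{KPU1} A. Kustin, C. Polini, and B. Ulrich, \emph{The bi-graded structure of symmetric algebras with applications to Rees rings}, J. Algebra \textbf{469} (2017); arXiv:1301.7106.

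\bibitem{KPU2} A. Kustin, C. Polini, and B. Ulrich, \emph{Degree bounds for local cohomology}, Proc. Lond. Math. Soc. \textbf{121} (2020); arXiv:1505.05209.

\bibitem{Sm} K. E. Smith, \emph{Local cohomology and base change}, J. Algebra \textbf{496} (2018); arXiv:1607.00062.

\end{thebibliography}

\end{document}
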